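\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hm}{\hat{m}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\qed}{\hfill\rule{1.5mm}{1.5mm}\medskip}
\newcommand{\proof}{\noindent\textit{Proof. }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE\textbf{Approximation of the solutions of algebraic equations by Nash maps of bounded degree}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small\textbf{Abstract.} Let $F$ be a holomorphic map from a neighborhood of a compact convex set $K\subset\C^n$ into a possibly singular affine variety $V$. We approximate $F$ on all of $K$ by Nash maps into $V$ whose degree is bounded in terms of $V$ alone. If $V$ is irreducible and $F$ does not map into its singular locus, the degree of irrationality of $V$ is such a bound, and in general it cannot be lowered. On arbitrary connected polynomially convex sets the bounds hold up to a factor depending only on $n$.}

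\section{Introduction}\label{intro}

Let $V\subset\C^{\hm}$ be the set of solutions of a system of polynomial equations, and let $F:U\to V$ be a holomorphic map on a domain $U\subset\C^n$. It is known that $F$ can be approximated by Nash maps $F^\nu$ with values in $V$. The purpose of this paper is to determine how large the degree
$$\deg F^\nu=[\,\C(x)(F^\nu):\C(x)\,]$$
of these algebraic maps has to be. We show that it can be bounded independently of $F$.

Suppose first that $K\subset U$ is compact and convex or, more generally, polynomially convex and star-shaped. Let $V\subset\C^m\times\C^{\hm-m}$ be irreducible of dimension $m$, with proper projection onto $\C^m$, and suppose that this projection is unramified at some point of $F(U)$. We prove that $F$ is approximated on $K$ by maps into $V$ \emph{whose first $m$ components are polynomials}. The other components are then roots of monic polynomials of degree at most $\deg V$, whatever $n$ and $F$ are, and however $F$ meets the singularities of $V$. The convergence is geometric, and finitely many jets can be prescribed.

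The projection may be replaced by any generically finite rational map. Thus the degree of irrationality $\irr(V)$ is a bound, and maps into a singular rational variety which do not lie in its singular locus are limits of rational maps. All this follows from a parametrization theorem (Theorem~\ref{main} and Corollaries~\ref{rate}, \ref{bounds}). For an arbitrary connected polynomially convex $K$ we obtain the same bounds on $\deg F^\nu$ multiplied by an explicit constant $c(n)$ (Theorem~\ref{runge}).

Local Nash approximation goes back to Artin \cite{Ar1}, \cite{Ar2}, and parametrized solutions to P\l oski \cite{Pl}. Approximation on holomorphically convex compact sets was obtained by van den Dries \cite{vD} in one variable, by Demailly, Lempert and Shiffman \cite{DLS} for nonsingular $V$, and by Lempert \cite{Lem} in general; see \cite{BP} for a geometric proof. Bilski and Scheiblechner \cite[Theorem 3.1 and Section 3.2]{BS} made the local theorem effective. Their algorithm returns monic polynomials annihilating the components of $F^\nu$, of degrees independent of $\nu$. It works on a small neighborhood of a point, and it recurses through auxiliary varieties built from the order of vanishing of a function depending on $F$. So both the neighborhood and the degree bound depend on $F$. When $n=1$, or when the point is mapped to $\Reg(V)$, the constructions of \cite{vD}, \cite{BS} already give polynomial first components, and for nonsingular $V$ the Nash retractions of \cite{DLS} give a bound depending only on $V$. To our knowledge no bound independent of $F$ was known for singular $V$ and $n\geq2$, even locally.

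Approximation by rational or meromorphic maps has been studied for nonsingular targets carrying algebraic or rational sprays, by Forstneri\v{c} \cite{F1}, Bochnak and Kucharz \cite{BK}, and Kusakabe and Miyazaki \cite{KM}. Nonsingular projective rational varieties are among these by a theorem of Banecki \cite{Ba}. Our results require neither smoothness nor a spray on $V$.

Here is the idea. A Nash map is a regular map on a finite cover $X\to\C^r$, read through a holomorphic section. The degree of $X$ is out of control. But by Tougeron's implicit function theorem it is enough to know the map modulo the square of a Jacobian, that is, on a thickened hypersurface $Z\subset X$. If the part of $Z$ lying on our section can be separated algebraically from the parts lying on the other sheets, then the map is congruent to a rational one modulo that square, and $X$ is no longer needed.

Near a single point such a separation comes from a generic projection. This is the idea of Gabber's presentation lemma (see \cite{CHK}), and a version of it is used by Banecki \cite[Proposition 2.2]{Ba}. The main new step here is to achieve the separation over a prescribed compact set (Proposition~\ref{homotopy}). We start from a constant map and move along a homotopy in steps of uniform size, as in Gromov's theory \cite{Gr}. Each step moves the wanted part of $Z$ and keeps the residual part fixed, as a double link does in liaison theory \cite{PS}.

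Section~\ref{prel} collects the tools. The theorems are proved in Sections~\ref{secmain} and \ref{secrunge}. Section~\ref{alg} shows that the approximations are computable, and Section~\ref{ex} shows in what sense the bounds are optimal.

\section{Preliminaries}\label{prel}
\subsection{Functions on polynomially convex sets}\label{rings}

The letter $L$ will always denote a connected polynomially convex compact subset of some $\C^k$. Such a set has a basis of neighborhoods of the same kind. We write $\cO(L)$ for the ring of germs of holomorphic functions along $L$, and $\cO_x$ for the ring of germs at $x$. Maps on $L$ are understood to be defined near $L$. We use two classical facts (see \cite{Ho}).
\begin{itemize}
\item[(A)] (Oka--Weil) Every element of $\cO(L)$ is a uniform limit of polynomials on a neighborhood of $L$.
\item[(B)] (Cartan) A linear system over $\cO(L)$ which is solvable in $\cO_x$ for every $x\in L$ is solvable in $\cO(L)$.
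\end{itemize}
Together they give:
\begin{itemize}
\item[(C)] If $q_1,\ldots,q_l\in\cO(L)$ have no common zero on $L$, then some combination of them with polynomial coefficients has no zero on $L$.
\end{itemize}

A Noetherian $\C[x]$-algebra $R$ with a $\C[x]$-homomorphism $R\to\cO(L)$ will be called \emph{admissible} if the elements without zeros on $L$ are units of $R$ and $R\to\cO_x$ is flat for every $x\in L$. By (C), every maximal ideal of $R$ is then the ideal of a point of $L$. Flat local homomorphisms are faithfully flat, so
\begin{equation}\label{ff}
M\otimes_R\cO_x=0\ \text{ for all }x\in L\quad\Longrightarrow\quad M=0
\end{equation}
for every $R$-module $M$. In particular $R$ is a subring of $\cO(L)$.

The ring $R_L$ of rational functions without poles on $L$ is admissible. More generally, let $\tau\in\cO(L)^N$ solve $N$ polynomial equations in $(x,\tau)$ whose Jacobian with respect to $\tau$ is invertible along the graph of $\tau$ over $L$. Take the quotient of $\C[x,\tau]$ by these equations and invert the elements without zeros on that graph. The resulting ring is admissible, since its local ring at $x\in L$ has the same completion as $\cO_x$.

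\subsection{Nash maps and their degree}\label{nash}

A holomorphic map $\Phi$ on a domain of $\C^k$ is a \emph{Nash map} if its components are algebraic over the field $\C(x)$ of rational functions. Its \emph{degree} is $[\C(x)(\Phi):\C(x)]$. The maps of degree $1$ are the rational ones.

Let $V\subset\C^{\hm}$ be irreducible of dimension $m$, and let $p=(P_1/P_0,\ldots,P_m/P_0)$ be a rational map from $\C^{\hm}$ to $\C^m$. Denote by $V_p$ the Zariski open set of those points of $\Reg(V)$ at which $P_0\neq0$ and $p|_V$ is a local biholomorphism. If $V_p\neq\emptyset$, we write $\deg p$ for the cardinality of the generic fiber of $p|_V$. The least value of $\deg p$ is the \emph{degree of irrationality} $\irr(V)$. It is at most $\deg V$, and it equals $1$ exactly when $V$ is rational. We say that $p$ is \emph{adapted} to a holomorphic map into $V$ if the image of that map meets $V_p$.

\begin{lemma}\label{degree}
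Let $p$ be adapted to $\Phi:U\to V$, where $U$ is a domain. Let $\Bbbk$ be a field of meromorphic functions on $U$ containing $\C$ and the components of $p\circ\Phi$. Then $[\Bbbk(\Phi):\Bbbk]\leq\deg p$.
\end{lemma}
\proof The number of points in a fiber of the local biholomorphism $p|_{V_p}$ is lower semicontinuous, so it never exceeds $\deg p$. This remains true over every algebraically closed field containing $\C$. Now $\Phi$ is a point of $V_p$ with coordinates in the field of meromorphic functions, and it lies in the fiber over the $\Bbbk$-point $p\circ\Phi$. That fiber is finite and defined over $\Bbbk$. Hence $\Phi$ is algebraic over $\Bbbk$, and all its conjugates lie in the fiber.\qed

The next lemma is a form of Tougeron's implicit function theorem \cite{To}.

\begin{lemma}\label{newton}
For every $z_*\in V_p$ there is a polynomial $D$ with $D(z_*)\neq0$ and $V\setminus\{D=0\}\subset V_p$ which has the following property. Let $\Psi:L\to V$ be holomorphic, $D\circ\Psi\not\equiv0$, and
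$$\Psi=G_0+\rho h,\qquad G_0,h\in\cO(L)^{\hm},\quad\rho\in(D\circ\Psi)^2\,\cO(L).$$
Then there is a holomorphic map $\Phi$ from a neighborhood of the graph of $h|_L$ into $V$ such that
$$\Phi(\xi,h(\xi))=\Psi(\xi),\qquad p(\Phi(\xi,\omega))=p\big(G_0(\xi)+\rho(\xi)\omega\big).$$
\end{lemma}
\proof Choose polynomials $Q_1,\ldots,Q_{\hm-m}$ vanishing on $V$, with independent differentials at $z_*$. Let $H(z,z')\in\C^{\hm}$ have the components $Q_i(z)$ and $P_j(z)P_0(z')-P_j(z')P_0(z)$. Let $J(z)$ be the Jacobian matrix of $H$ with respect to $z$, evaluated at $z'=z$. Put $D=P_0\det J$ and $\tilde J=P_0\,\mathrm{adj}\,J$, so that $J\tilde J=D\cdot I$. Then $D(z_*)\neq0$. Near a point of $V$ where $D\neq0$, the set $\{Q=0\}$ is a manifold of dimension $m$. So it coincides with $V$ there, and the point belongs to $V_p$.

For $z\in V$ we have $H(z,z)=0$. Writing $D=D(z)$, we get from Taylor's formula
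$$H(z+Dv,\,z+D^2w)=DJv+D^2S(z,v,w)=DJ\big(v+\tilde JS(z,v,w)\big),$$
where the components of $S$ are polynomials in the ideal generated by the $w_i$ and the $v_iv_j$. The equation $v+\tilde JS=0$ has a holomorphic solution $v(z,w)$ with $v(z,0)=0$, for $z$ in any given bounded set and $w$ in a ball centered at $0$. Put $\zeta(z,w)=z+D(z)v(z,w)$. For $z\in V$ we get $H(\zeta(z,w),z+D^2w)=0$.

Moreover $\zeta(z,w)\in V$. If $D(z)=0$, this holds because $\zeta=z$. Otherwise it holds for small $w$ by the first paragraph, and then on the whole ball by the identity theorem. It remains to set
$$\Phi(\xi,\omega)=\zeta\Big(\Psi(\xi),\ \frac{\rho(\xi)}{D(\Psi(\xi))^2}\,(\omega-h(\xi))\Big).$$
\qed

\subsection{Factorization through a nonsingular variety}

The following lemma combines Lempert's use of N\'eron desingularization \cite{Lem} with the tubular neighborhoods of \cite{DLS}. It gives no control of degrees.

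\begin{lemma}\label{smooth}
Let $K\subset\C^n$ be a connected polynomially convex compact set and let $F:K\to V$ be holomorphic. There exist a nonsingular irreducible affine variety $X$ of dimension $r\geq n$, regular maps $\varphi:X\to V$ and $\pi:X\to\C^r$, a holomorphic section $\sigma:\Omega\to X$ of $\pi$ over an open set $\Omega\subset\C^r$, and $y\in\cO(K)^{r-n}$ such that
$$F(x)=\varphi(\sigma(x,y(x)))\quad\text{near }K.$$
\end{lemma}
\proof Let $P\supset K$ be a compact polynomial polyhedron near which $F$ is holomorphic. The ring $\cO(P)$ is Noetherian \cite{Fr}. It is regular, because its completions at maximal ideals are power series rings. By Popescu's theorem \cite{Po}, a regular Noetherian $\C$-algebra is a filtered colimit of smooth $\C$-algebras. Hence $F=\varphi_0\circ\hat F$, where $\hat F$ is a holomorphic map into a nonsingular affine variety $W$ and $\varphi_0:W\to V$ is regular. We keep only the component of $W$ containing $\hat F(K)$. Replacing $W$ by $\C^n\times W$, we may assume that $W\subset\C^r$ and $\hat F(x)=(x,y(x))$.

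As $W$ is affine, its tangent bundle has an algebraic complement in $W\times\C^r$. Let $X$ be the total space of this complement, and put $\pi(w,v)=w+v$ and $\varphi(w,v)=\varphi_0(w)$. The map $\pi$ is injective on the zero section and is a local biholomorphism at its points. So it is injective near $\hat F(K)\times\{0\}$, and we let $\sigma$ be its inverse there.\qed

\section{Approximation}
\subsection{The main theorem}\label{secmain}

We call $K$ \emph{star-shaped} if $tK\subset K$ for $0\leq t\leq1$. After a translation, every compact convex set is star-shaped and polynomially convex.

\begin{theorem}\label{main}
Let $U\subset\C^n$ be a domain and let $K\subset U$ be a star-shaped polynomially convex compact set. Let $V\subset\C^{\hm}$ be an irreducible algebraic variety, let $F:U\to V$ be holomorphic, and let $p$ be a rational map adapted to $F$. Then there exist a holomorphic map $u:K\to\C^l$ for some $l$, a polynomial map $G:\C^l\to\C^{\hm}$, and a holomorphic map $\Phi$ from a connected neighborhood of $u(K)$ into $V$ such that
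$$p\circ\Phi=p\circ G,\qquad F=\Phi\circ u=G\circ u\ \text{ near }K.$$
In particular, $\Phi$ is a Nash map of degree at most $\deg p$.
\end{theorem}

\begin{corollary}\label{rate}
Under the same assumptions there are a neighborhood $U_0$ of $K$, constants $C>0$ and $0<\theta<1$ and, for all large $\nu$, Nash maps $F^\nu:U_0\to V$ and polynomial maps $G^\nu$ of degree at most $C\nu$, such that
$$p\circ F^\nu=p\circ G^\nu,\qquad\deg F^\nu\leq\deg p,\qquad\|F-F^\nu\|_{U_0}\leq C\theta^\nu.$$
The $F^\nu$ can be chosen to agree with $F$ to a given order at finitely many given points of $K$.

If $p$ is linear and $p|_V$ is proper, then $p\circ F^\nu$ is a polynomial map, and the $i$-th component of $F^\nu$ is a root of a polynomial $P_i^\nu\in\C[x][z_i]$ which is monic of degree at most $\deg p$ in $z_i$ and has degree at most $C\nu$ in $x$.
\end{corollary}

For an arbitrary algebraic variety $V$ put $V_0=V$ and $V_{j+1}=\Sing(V_j)$. Let $d(V)$ be the largest degree of an irreducible component of any $V_j$.

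\begin{corollary}\label{bounds}
Let $K\subset U$ be as in Theorem~\ref{main}, let $V$ be any affine algebraic variety, and let $F:U\to V$ be holomorphic.
\begin{itemize}
\item[(a)] On $K$, the map $F$ is a uniform limit of Nash maps into $V$ of degree at most $d(V)$, whose components are roots of monic polynomials over $\C[x]$ of degree at most $d(V)$. If $F(U)\not\subset\Sing(V)$, then $d(V)$ can be replaced by $\deg V$.
\item[(b)] If $V$ is irreducible and $F(U)\not\subset\Sing(V)$, then on $K$ the map $F$ is a uniform limit of Nash maps into $V$ of degree at most $\irr(V)$.
\end{itemize}
\end{corollary}

The proof of Theorem~\ref{main} has two parts. In Part 1 we study the maps along which a finite cover of $\C^r$ becomes rational modulo a given function, and we show that they approximate every map homotopic to a constant. In Part 2 we apply this to the cover supplied by Lemma~\ref{smooth}.

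\medskip\noindent\textit{Part 1.} Fix a nonsingular irreducible affine variety $X$ of dimension $r$ with coordinate ring $A$, a finite map $\pi:X\to\C^r$, a holomorphic section $\sigma:\Omega\to X$ of $\pi$, and a nonzero $\delta\in A$ with zero set $Z$. Tensor products without a subscript are taken over $\C$.

Since $X$ is nonsingular, $A$ is a projective $\C[\pi]$-module, and so it is free by the Quillen--Suslin theorem. Thus $\cO(\pi^{-1}(\Omega))$ is the quotient of $A\otimes\cO(\Omega)$ by the ideal generated by the $\pi_i(z)-y_i$. The sheet $\sigma(\Omega)$ is open and closed in $\pi^{-1}(\Omega)$. Choose $e(y,z)\in A\otimes\cO(\Omega)$ representing its characteristic function. Then
\begin{equation}\label{idem}
e(1-e)=\sum_{i=1}^r(\pi_i(z)-y_i)\,\gamma_i(y,z)\quad\text{for some }\gamma_i\in A\otimes\cO(\Omega).
\end{equation}

For a holomorphic map $g:L\to\Omega$ and $a\in A$, write $a_g=a\circ\sigma\circ g$ and $e_g(x,z)=e(g(x),z)$. For $x\in L$ consider the surjection
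$$\ev_{g,x}:A\otimes\cO_x\to\cO_x/(\delta_g),\qquad a\otimes h\mapsto a_gh.$$
We have $(A\otimes\cO(\Omega))/(\pi-y,1-e)=\cO(\Omega)$, with $a$ mapped to $a\circ\sigma$. Substituting $y=g(x)$ gives
\begin{equation}\label{kernel}
\ker\ev_{g,x}=(\delta,\ \pi_1-g_1,\ldots,\pi_r-g_r,\ 1-e_g).
\end{equation}
Let $R\subset\cO(L)$ be admissible. We call $g$ \emph{$R$-good} if a single ideal of $A\otimes R$ generates $\ker\ev_{g,x}$ for every $x\in L$. \emph{Good} will mean $R_L$-good.

\begin{lemma}\label{good}
The map $g$ is $R$-good if and only if there is $\rho\in R$ such that
$$\delta_g\,\cO(L)=\rho\,\cO(L)\qquad\text{and}\qquad a_g\in R+\rho\,\cO(L)\ \text{ for all }a\in A.$$
\end{lemma}
\proof Let $\mathfrak a$ be an ideal as in the definition, and put $M=(A\otimes R)/\mathfrak a$. Then $M\otimes_R\cO_x=\cO_x/(\delta_g)$. By (\ref{ff}) the map $R\to M$ is onto, and by flatness its kernel $\mathfrak j$ satisfies $\mathfrak j\,\cO_x=\delta_g\cO_x$ for all $x\in L$. If $\delta_g=0$, take $\rho=0$. Otherwise the generators of $\mathfrak j$ have the form $\delta_gq_i$, where the $q_i\in\cO(L)$ have no common zero, and (C) provides $\rho\in\mathfrak j$ with $\delta_g\cO(L)=\rho\,\cO(L)$. For $a\in A$ choose $\tilde a\in R$ with $a-\tilde a\in\mathfrak a$. Then $a_g-\tilde a$ is divisible by $\rho$ at each point of $L$, hence in $\cO(L)$.

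Conversely, let $a_1,\ldots,a_q$ generate the algebra $A$, and choose $\tilde a_i\in R$ congruent to $(a_i)_g$ modulo $\rho$. The elements $\rho$ and $a_i-\tilde a_i$ generate $\ker\ev_{g,x}$ for every $x\in L$.\qed

In particular, constant maps are good.

\begin{lemma}\label{rational}
Every good map is a uniform limit on $L$ of good maps with components in $R_L$.
\end{lemma}
\proof Let $g$ be good. Since $g_i=(\pi_i)_g$, Lemma~\ref{good} gives $g=\tilde g+\rho h$ with $\tilde g\in R_L^r$ and $h\in\cO(L)^r$. Put $f=\tilde g+\rho\tilde h$, where $\tilde h$ is a polynomial map close to $h$. For $a\in A$ we have
$$a_f-a_g=\rho\sum_{i=1}^r(\tilde h_i-h_i)\int_0^1\frac{\partial(a\circ\sigma)}{\partial y_i}\big(g+t(f-g)\big)\,dt.$$
So $a_f\in R_L+\rho\,\cO(L)$. Taking $a=\delta$, we see that $\delta_f$ is still the product of $\rho$ and a unit. By Lemma~\ref{good}, $f$ is good.\qed

For the rest of Part 1 we assume:
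\begin{itemize}
\item[(c1)] for each $j$, the map $Z\to\C^{r-1}$ obtained from $\pi$ by omitting $\pi_j$ is finite.
\end{itemize}
Let $v_1,\ldots,v_r$ be the standard basis of $\C^r$. The essential point of the next lemma is that $\kappa$ does not depend on $f$.

\begin{lemma}\label{step}
For every compact $\Lambda\subset\Omega$ there is $\kappa>0$ with the following property. If $f:L\to\Lambda$ is a good map with components in $R_L$, and $c\in\cO(L)$ satisfies $\|c\|_L<\kappa$, then each $f+cv_j$ is a uniform limit on $L$ of good maps.
\end{lemma}
\proof It suffices to treat $j=r$. We write $R=R_L$ and $v=v_r$. A prime on a point of $\C^r$, or on a map to $\C^r$, means that the last coordinate is omitted.

\smallskip\textit{Step 1: the constants.} The map $\pi$ is proper, and $e(\pi(z),z)$ is the characteristic function of $\sigma(\Omega)$. So there is $\eta>0$ such that $\Omega$ contains the closed $\eta$-neighborhood of $\Lambda$ and, whenever $y\in\Lambda$, $z\in X$ and $|\pi(z)-y|\leq\eta$,
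\begin{equation}\label{dich}
|e(y,z)-1|<\tfrac14\ \text{ if }z\in\sigma(\Omega),\qquad|e(y,z)|<\tfrac14\ \text{ if }z\notin\sigma(\Omega).
\end{equation}
By (c1) the set $\{(y,z)\in\Lambda\times Z:\pi'(z)=y'\}$ is compact. Choose $C_0\geq2$ such that $|e|<C_0$ and $|\gamma_r|<C_0$ on it. Then choose $\kappa>0$ with $2\kappa C_0<\min(\eta,\frac12)$.

\smallskip\textit{Step 2: an algebraic idempotent.} Put $\bar A=(A\otimes R)/(\delta,\pi-f)$, and let $\bar{\mathfrak a}\subset\bar A$ be the image of an ideal showing that $f$ is good. By (\ref{kernel}), $\bar{\mathfrak a}$ generates in $\bar A\otimes_R\cO_x$ the same ideal as the idempotent $1-e_f$. Flatness and (\ref{ff}) give $\bar{\mathfrak a}=\bar{\mathfrak a}^2$. Hence $\bar{\mathfrak a}$ is generated by an idempotent, which we write as the class of $1-\varepsilon_0$ with $\varepsilon_0\in A\otimes R$. Idempotents generating the same ideal are equal, so $\varepsilon_0=e_f$ in $\bar A\otimes_R\cO_x$ for every $x\in L$. Apply (B) to multiplication by $\delta$ on the free $\cO(L)$-module $(A\otimes\cO(L))/(\pi-f)$. This gives
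$$e_f=\varepsilon_0+\delta h_0+\sum_{i=1}^r(\pi_i-f_i)h_i\quad\text{with }h_i\in A\otimes\cO(L).$$
Approximating the holomorphic coefficients of the $h_i$ by polynomials, we obtain $h_i^\nu\in A\otimes R$ and
$$\varepsilon^\nu=\varepsilon_0+\delta h_0^\nu+\sum_{i=1}^r(\pi_i-f_i)h_i^\nu\in A\otimes R$$
such that $h_i^\nu\to h_i$ and $\varepsilon^\nu\to e_f$ uniformly on compact subsets of $L\times X$.

\smallskip\textit{Step 3: a perturbed equation which still splits.} Put
$$\tilde c(x)=c(x)\big/e\big(f(x),\sigma(f(x)+c(x)v)\big).$$
By (\ref{dich}), $\tilde c\in\cO(L)$ and $\|\tilde c\|_L<\frac43\kappa$. Choose polynomials $c^\nu\to\tilde c$ with $\|c^\nu\|_L<2\kappa$. In $A\otimes R$ define
$$t=\pi_r-f_r,\qquad\psi^\nu=t-c^\nu\varepsilon^\nu,\qquad\mathfrak b^\nu=(\delta,\ \pi'-f',\ \psi^\nu).$$
Modulo $(\delta,\pi'-f')$ we have $\varepsilon^\nu-e_f\equiv t(h_r^\nu-h_r)$. Together with (\ref{idem}) this gives
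$$\varepsilon^\nu(1-\varepsilon^\nu)\equiv t\gamma^\nu,\quad\text{where }\gamma^\nu=\gamma_r(f,\cdot)+(h_r^\nu-h_r)(1-\varepsilon^\nu-e_f).$$
Since $t\equiv c^\nu\varepsilon^\nu$ modulo $\psi^\nu$, it follows that
\begin{equation}\label{split}
\varepsilon^\nu\,(1-\varepsilon^\nu-c^\nu\gamma^\nu)\in\mathfrak b^\nu\,(A\otimes\cO(L)).
\end{equation}

From now on $\nu$ is so large that $|\varepsilon^\nu|<C_0$ and $|\gamma^\nu|<C_0$ on the compact set $\{(x,z)\in L\times Z:\pi'(z)=f'(x)\}$, and $|\varepsilon^\nu-e_f|<\frac14$ on the compact set $\{(x,z)\in L\times X:|\pi(z)-f(x)|\leq\eta\}$.

Fix $x\in L$. By (c1), $(A\otimes\cO_x)/\mathfrak b^\nu$ is a finite $\cO_x$-algebra. It is therefore the product of the analytic local rings $\cO_{\C^k\times X,(x,z)}/\mathfrak b^\nu$ at the finitely many zeros $(x,z)$ of $\mathfrak b^\nu$ over $x$. At such a zero,
$$|\pi(z)-f(x)|=|t|=|c^\nu\varepsilon^\nu|<\eta\qquad\text{and}\qquad|c^\nu\gamma^\nu|<\tfrac12,$$
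so (\ref{dich}) applies. If $z\in\sigma(\Omega)$, then $|\varepsilon^\nu-1|<\frac12$, and $\varepsilon^\nu$ is a unit of the local ring. If $z\notin\sigma(\Omega)$, then $|\varepsilon^\nu|<\frac12$. In this case the second factor in (\ref{split}) is a unit, so $\varepsilon^\nu$ is zero in the local ring.

Define
$$\mathfrak a^\nu=\{b\in A\otimes R:b\,\varepsilon^\nu\in\mathfrak b^\nu\}.$$
Forming this ideal commutes with the flat extension $R\to\cO_x$. Hence $(A\otimes\cO_x)/\mathfrak a^\nu$ is the product of the above local rings over those zeros for which $z\in\sigma(\Omega)$.

\smallskip\textit{Step 4: the new map.} The points $z\in\sigma(\Omega)$ with $\pi'(z)=f'(x)$ and $|t|\leq\eta$ are the points $\sigma(f(x)+wv)$ with $|w|\leq\eta$. At these points
\begin{equation}\label{rouche}
\psi^\nu=w-c^\nu(x)\,\varepsilon^\nu\big(x,\sigma(f(x)+wv)\big),
\end{equation}
and the second term has modulus less than $2\kappa\cdot\frac32<\eta$. By Rouch\'e's theorem, (\ref{rouche}) has exactly one zero $w^\nu(x)$ in the disc, and this zero is simple. Thus $w^\nu\in\cO(L)$. Put $g^\nu=f+w^\nu v$.

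Near $(x,\sigma(g^\nu(x)))$, the functions $\pi'-f'$ and $\psi^\nu$ generate the ideal of the graph of $\sigma\circ g^\nu$. So Step 3 shows that $\ev_{g^\nu,x}$ induces an isomorphism
$$(A\otimes\cO_x)/\mathfrak a^\nu\cong\cO_x/(\delta_{g^\nu}),$$
both sides being zero if $\delta_{g^\nu}(x)\neq0$. Hence $g^\nu$ is good.

Finally, (\ref{rouche}) converges uniformly to $w-\tilde c(x)\,e(f(x),\sigma(f(x)+wv))$. Rouch\'e's theorem applies to this limit as well, and its unique zero is $w=c(x)$ by the choice of $\tilde c$. Therefore $w^\nu\to c$ uniformly on $L$.\qed

\begin{proposition}\label{homotopy}
Assume (c1). Let $g_t:L\to\Omega$, $0\leq t\leq1$, be holomorphic maps depending continuously on $t$ in the uniform norm, with $g_0$ constant. Then $g_1$ is a uniform limit on $L$ of good maps.
\end{proposition}
\proof Let $\mathcal G$ be the set of holomorphic maps $L\to\Omega$ which are uniform limits of good maps. It contains $g_0$. Let $\Lambda\subset\Omega$ be a compact neighborhood of $\bigcup_tg_t(L)$, and let $\kappa$ be given by Lemma~\ref{step}. If $g\in\mathcal G$ maps $L$ into the interior of $\Lambda$ and $\|c\|_L<\kappa$, then $g+cv_j\in\mathcal G$ by Lemmas~\ref{rational} and \ref{step}. Take a sufficiently fine partition of $[0,1]$, and pass from each $g_{t_i}$ to $g_{t_{i+1}}$ by changing one coordinate at a time. After finitely many steps we get $g_1\in\mathcal G$.\qed

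\noindent\textit{Part 2. Proof of Theorem~\ref{main}.} Choose $z_*\in F(U)\cap V_p$ and let $D$ be given by Lemma~\ref{newton}. Take $X,\varphi,\pi,\sigma,y$ from Lemma~\ref{smooth}, and put $\delta=(D\circ\varphi)^2$. This function is nonzero, because $D\circ F\not\equiv0$.

For $\xi=(x,w)\in\C^n\times\C^{r-n}$ near $K_0=K\times\{0\}$, set $H(\xi)=\sigma(x,y(x)+w)$. The maps $H$ and $\pi\circ H$ are injective, and $\varphi(H(x,0))=F(x)$. Let $\mathcal N$ be an open neighborhood of $K_0$ which is relatively compact in the domain of $H$.

Embed $X$ in an affine space so that the $\pi_i$ are among the coordinates. A generic linear map to $\C^r$ is finite on $X$. It also satisfies (c1), since $\dim Z\leq r-1$. Replace $\pi$ by such a map, so close to $\pi$ that $\pi\circ H$ remains injective on $\mathcal N$. Replace $\Omega$ by $\pi(H(\mathcal N))$ and $\sigma$ by the inverse of $\pi|_{H(\mathcal N)}$. We are now in the setting of Part 1.

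As $K_0$ is star-shaped, it has connected polynomially convex compact neighborhoods $L_0$ and $L$ such that $tL_0\subset\mathrm{int}\,L$ and $tL\subset\mathcal N$ for $0\leq t\leq1$. Proposition~\ref{homotopy}, applied to $g_t(\xi)=\pi(H(t\xi))$, gives a good map $g:L\to\Omega$ as close to $g_1$ as we wish. Such a $g$ is an open map near $K_0$, so $\delta_g\not\equiv0$. By Lemma~\ref{good},
$$\delta_g\,\cO(L)=\rho\,\cO(L),\qquad\varphi\circ\sigma\circ g\equiv G_1/s\pmod{\rho},$$
where $\rho\neq0$ and $s$ are polynomials, $s$ has no zero on $L$, and $G_1$ is a polynomial map.

We next remove the denominator. Discard the irreducible factors of $\rho$ which have no zero on $L$. Then $\rho$ and $s$ are coprime, so $B=\{\rho=s=0\}$ has codimension at least two, and $B\cap L=\emptyset$. The manifold $\C^r\setminus B$ is algebraically elliptic \cite[Proposition 6.4.1]{F2}. By \cite[Theorem 3.1]{F1}, a holomorphic map from a polynomially convex compact set into such a manifold is a uniform limit of regular maps defined on the whole affine space, provided it is homotopic to a constant through holomorphic maps. Using the homotopy $\xi\mapsto t\xi$, we obtain a polynomial map $\lambda:\C^r\to\C^r\setminus B$ which is as close to the identity on $L_0$ as we wish.

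The polynomials $\rho_1=\rho\circ\lambda$ and $s\circ\lambda$ have no common zero. So $\alpha\cdot(s\circ\lambda)+\beta\rho_1=1$ for some polynomials $\alpha,\beta$. Put $\Psi=\varphi\circ\sigma\circ g\circ\lambda$ and $G_0=\alpha\cdot(G_1\circ\lambda)$. Then $G_0$ is a polynomial map and
$$(D\circ\Psi)^2\,\cO(L_0)=\rho_1\,\cO(L_0),\qquad\Psi=G_0+\rho_1h\quad\text{with }h\in\cO(L_0)^{\hm}.$$

The map $g\circ\lambda$ is close on $L_0$ to the injective map $g_1$. Hence there is a holomorphic map $u_0:K\to\mathrm{int}\,L_0$ with $g(\lambda(u_0(x)))=g_1(x,0)$ near $K$. This gives $\Psi(u_0(x))=\varphi(H(x,0))=F(x)$, and in particular $D\circ\Psi\not\equiv0$. Let $\Phi$ be given by Lemma~\ref{newton}, and put
$$G(\xi,\omega)=G_0(\xi)+\rho_1(\xi)\omega,\qquad u=(u_0,\,h\circ u_0).$$
Then $p\circ\Phi=p\circ G$ and $\Phi\circ u=G\circ u=\Psi\circ u_0=F$. The bound on $\deg\Phi$ follows from Lemma~\ref{degree}.\qed

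\noindent\textit{Proof of Corollary~\ref{rate}.} By the Bernstein--Walsh--Siciak theorem (see \cite{Lev}), there are polynomial maps $u^\nu$ of degree at most $\nu$ which converge to $u$ at a geometric rate on a neighborhood of $K$. The same then holds for their derivatives on a smaller neighborhood. Adding interpolation polynomials of bounded degree, we can match the required jets of $u$ without losing this rate. Put $F^\nu=\Phi\circ u^\nu$ and $G^\nu=G\circ u^\nu$. Both sequences converge to $F$. So for large $\nu$ the map $p$ is adapted to $F^\nu$, the composition $p\circ G^\nu$ is defined, and Lemma~\ref{degree} gives $\deg F^\nu\leq\deg p$.

If $p$ is linear and $p|_V$ is proper, each coordinate $z_i$ is integral over $\C[p]$ on $V$. Its minimal polynomial $T_i(p,z_i)$ is monic with polynomial coefficients and has degree at most $\deg p$. Take $P_i^\nu(x,z_i)=T_i(p(G^\nu(x)),z_i)$, and enlarge $C$ if necessary.\qed

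\noindent\textit{Proof of Corollary~\ref{bounds}.} (a) Let $j$ be the largest index with $F(U)\subset V_j$. As $U$ is connected, $F(U)$ lies in an irreducible component $V'$ of $V_j$, and it meets $\Reg(V')$. A generic linear map $p$ to $\C^{\dim V'}$ is proper on $V'$, is adapted to $F$, and has degree $\deg V'$. Apply Corollary~\ref{rate} to $V'$. If $F(U)\not\subset\Sing(V)$, then $j=0$.

(b) Let $\deg p=\irr(V)$. It suffices to approximate $F$ by holomorphic maps to which $p$ is adapted. Choose a linear map $p_1$ adapted to $F$. Apply Lemma~\ref{newton} to $p_1$ with $\Psi=G_0=F$, $h=0$ and $\rho=(D\circ F)^2$. We get maps $\Phi(\cdot,\omega)$ into $V$, defined on a common neighborhood of $K$, with $\Phi(\cdot,0)=F$ and
$$p_1(\Phi(x,\omega))=p_1(F(x))+\rho(x)\,p_1(\omega).$$
If $\rho(x)\neq0$, the image of $\Phi(x,\cdot)$ contains a nonempty open subset of $V$. Hence $\Phi(x,\omega)\in V_p$ for all small $\omega$ outside a proper analytic subset.\qed

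\subsection{Arbitrary polynomially convex sets}\label{secrunge}

Without a contraction of $K$, Corollary~\ref{bounds}(b) is false (Example~\ref{sphere}). There is still a uniform bound. We obtain it by making the idempotent $e$ algebraic over a small extension of $\C(x)$.

\begin{theorem}\label{runge}
Put $c(n)=2^{\,n(n+1)^n+n}$. Let $K$ be a connected polynomially convex compact subset of a domain $U\subset\C^n$, and let $F:U\to V$ be a holomorphic map into an affine algebraic variety. Then on $K$ the map $F$ is a uniform limit of Nash maps into $V$ of degree at most $c(n)\,d(V)$. If $V$ is irreducible and $F(U)\not\subset\Sing(V)$, the degree can be taken at most $c(n)\,\irr(V)$.
\end{theorem}

The following lemma is of a familiar kind (compare \cite{To}). We prove it in order to get an explicit constant.

\begin{lemma}\label{generic}
Let $X$ be a nonsingular irreducible affine variety of dimension $n$, let $Z\subsetneq X$ be algebraic, and put $\mu=(n+1)^n$. Every regular map $X\to\C^n$ is a locally uniform limit of finite maps $\pi$ such that $\dim_\C\cO_{X,z}/(\pi-\pi(z))\leq\mu$ for all $z\in X$, and no fiber of $\pi$ contains more than $n$ points of $Z$.
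\end{lemma}
\proof Let $\mathcal P$ be the space of maps given by polynomials of degree at most $l$, where $l\geq\mu$ is so large that $\mathcal P$ contains the given map. We show that a generic $\pi\in\mathcal P$ has the required properties.

It is finite, since its $n$ leading forms have no common zero on the $(n-1)$-dimensional part of $X$ at infinity. Taking equal values at $n+1$ distinct points imposes $n^2$ independent linear conditions on $\mathcal P$. Tuples of $n+1$ points of $Z$ depend on at most $n^2-1$ parameters. This proves the assertion about $Z$.

In the space of $\mu$-jets of germs $f:(\C^n,0)\to(\C^n,0)$, let $\Sigma$ be defined by $\dim\cO_0/((f)+\mathfrak m^{\mu+1})>\mu$. It is a closed algebraic cone, invariant under changes of coordinates. If the jet of $f$ is not in $\Sigma$, then $(f)+\mathfrak m^k=(f)+\mathfrak m^{k+1}$ for some $k\leq\mu$. In that case $\mathfrak m^k\subset(f)$ by Nakayama's lemma, and $\dim\cO_0/(f)\leq\mu$.

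The germs $f_i=\sum_{k=1}^{n+1}\lambda_kx_i^k$, with $\lambda\in\C^{n+1}$, form a linear space of dimension $n+1$. For $\lambda\neq0$ they have colength at most $\mu$, so this space meets $\Sigma$ only at $0$. Hence $\mathrm{codim}\,\Sigma\geq n+1$. The space $\mathcal P$ realizes all $\mu$-jets at every point of $X$, and $\dim X=n$. So a generic $\pi$ has no jet in $\Sigma$.\qed

\noindent\textit{Proof of Theorem~\ref{runge}.} The reductions in the proof of Corollary~\ref{bounds} apply here too. So we may assume that $V$ is irreducible and $p$ is adapted to $F$, and we have to prove the bound $c(n)\deg p$. We enlarge $K$ so that it has nonempty interior. Choose $D$ as in Lemma~\ref{newton} with $D\circ F\not\equiv0$. This condition persists under the small perturbations made below.

\smallskip\textit{Step 1: a cover with short fibers.} Take the data of Lemma~\ref{smooth}, and replace $y$ by a nearby polynomial map. This changes $F$ only slightly. Let $X_1\subset X$ be the preimage of the graph of $y$ under $\pi$, and put $\sigma_1(x)=\sigma(x,y(x))$. By (C) there is a regular function on $X_1$ which vanishes at the critical points of $\pi$ lying in $X_1$ and has no zero on $\sigma_1(K)$. The complement of its zero set is nonsingular and affine of dimension $n$. Passing to the component containing $\sigma_1(K)$, we may assume that $r=n$ and $F=\varphi\circ\sigma$.

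Put $\delta=(D\circ\varphi)^2$ and $Z=\{\delta=0\}$. Perturb $\pi$ as in Lemma~\ref{generic}. This changes $\sigma$ and $F$ only slightly near $K$. We are now in the setting of Part 1, except that (c1) is not assumed.

Through $\pi$, the ring $\bar A=A/(\delta)$ is a finite $\C[x]$-module whose fibers have dimension at most $n\mu$. By Forster's theorem \cite{Fo}, a finite module over a Noetherian ring of dimension $n$ which is locally generated by $n\mu$ elements is generated by $N=n\mu+n$ elements. Let $b_1,\ldots,b_N$ generate $\bar A$, and let the columns of a polynomial matrix $M(x)$ generate their relations.

\smallskip\textit{Step 2: the idempotent has small degree.} Choose a polynomial map $q(x,E)$ to $\C^N$, of degree at most two in $E\in\C^N$, such that
$$\sum_iq_i(x,E)\,b_i=\Big(\sum_iE_ib_i\Big)^2-\sum_iE_ib_i.$$
Put $\Theta(x,E,\gamma)=q(x,E)-M(x)\gamma$. The function $e$ defines an idempotent $\bar e=\sum E_i(x)b_i$ of $\bar A\otimes_{\C[x]}\cO(K)$, and hence a holomorphic solution $Y=(E,\gamma)$ of $\Theta(x,Y)=0$.

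Modulo the image of $M(x)$, the derivative of $q$ along this solution is multiplication by $2\bar e-1$. Since $(2\bar e-1)^2=1$, the derivative $\partial\Theta/\partial Y$ is surjective at $(x,Y(x))$ for every $x\in K$. By (B) it has a holomorphic right inverse $S(x)$. Let $\tilde Y$ and $\tilde S$ be polynomial approximations of $Y$ and $S$. Then
\begin{equation}\label{quadr}
\Theta\big(x,\tilde Y(x)+\tilde S(x)\tau\big)=0
\end{equation}
is a system of $N$ equations of degree at most two in $\tau\in\C^N$. Near $K$ its constant term is small, its linear part is close to the identity, and its quadratic part is bounded independently of the accuracy of approximation. So it has a small solution $\tau\in\cO(K)^N$, along which its Jacobian is invertible. By B\'ezout's theorem the field $\Bbbk=\C(x)(\tau)$ has degree at most $2^N=c(n)$ over $\C(x)$.

Let $R\subset\Bbbk$ be the admissible ring attached to (\ref{quadr}) in Section~\ref{rings}. The first $N$ components $E_i'$ of $\tilde Y+\tilde S\tau$ belong to $R$. The element $e'=\sum E_i'b_i$ is an idempotent of $\bar A\otimes_{\C[x]}\cO(K)$ which is close to $\bar e$ on $Z\cap\pi^{-1}(K)$. An idempotent of a local ring is determined by its value, which is $0$ or $1$. Hence $e'=\bar e$ in $\bar A\otimes_{\C[x]}\cO_x$ for every $x\in K$. Lift $e'$ to $A\otimes R$. By (\ref{kernel}), the ideal $(\delta,\pi-x,1-e')$ shows that the inclusion $K\to\Omega$ is $R$-good.

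\smallskip\textit{Step 3: conclusion.} By Lemma~\ref{good}, $F=G_0+\rho h$, where $G_0\in R^{\hm}$, $h\in\cO(K)^{\hm}$, and $\rho\in R$ generates $(D\circ F)^2\cO(K)$. Let $\Phi$ be given by Lemma~\ref{newton}, and let $h^\nu$ be polynomial maps converging to $h$ near $K$. The maps $F^\nu(x)=\Phi(x,h^\nu(x))$ take values in $V$ and converge to $F$. The components of $p\circ F^\nu=p\circ(G_0+\rho h^\nu)$ belong to $\Bbbk$. By Lemma~\ref{degree}, $\deg F^\nu\leq c(n)\deg p$ for large $\nu$.\qed

\subsection{Algorithm}\label{alg}

As in \cite[Section 3.2.1]{BS}, let $F$ be given by a procedure for its Taylor coefficients at $0$, a polydisc $U$ of convergence, and a bound for $|F|$ on $U$. We assume that these data and the coefficients of the equations of $V$ are algebraic numbers, and that $F(U)\subset V$. The following search needs no zero-test for holomorphic functions and works on any smaller polydisc. We make no claim about its complexity.

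\medskip\noindent\textbf{Input:} $V$, $F$, a closed polydisc $K\subset U$ centered at $0$ with rational radii, and positive integers $\nu$, $d$. We require $d\geq d(V)$, or else $d\geq\deg V$ and $F(U)\not\subset\Sing(V)$.

\smallskip\noindent\textbf{Output:} polynomials $P_i\in\C[x][z_i]$, monic of degree at most $d$ in $z_i$, and the graph of a continuous map $F'=(f_1',\ldots,f'_{\hm}):K\to V$, holomorphic inside $K$, with $P_i(x,f_i'(x))=0$ and $\|F-F'\|_K<1/\nu$.

\smallskip\noindent\textbf{1.} Using Cauchy's estimates, compute a Taylor polynomial $T$ of $F$ with $\|F-T\|_K<1/(2\nu)$.

\noindent\textbf{2.} Enumerate all pairs consisting of a tuple $(P_i)$ of monic polynomials of degree at most $d$ in $z_i$ and a semialgebraic set $\Gamma\subset K\times\C^{\hm}$, both defined over the algebraic numbers.

\noindent\textbf{3.} By Tarski's procedure, decide whether $\Gamma$ is the graph of a continuous map $F':K\to V$ with $P_i(x,f_i'(x))=0$ and $\|F'-T\|_K<1/(2\nu)$. Stop at the first success.

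\medskip A continuous root of a monic polynomial with holomorphic coefficients is holomorphic, by Riemann's extension theorem. So the output is correct. The graph of a Nash map over $K$ is semialgebraic, so by Corollary~\ref{bounds}(a) some pair with arbitrary coefficients passes the test. For formulas of a fixed shape the test is a first-order condition on the coefficients. By the Tarski--Seidenberg principle \cite{BCR}, some pair with algebraic coefficients passes it too. Hence the search stops.

\subsection{Examples}\label{ex}

\begin{example}\em
The bound $\irr(V)$ is optimal for every irreducible curve $V$. Let $n=1$ and let $F$ be nonconstant. A nearby Nash map $F'$ of degree $d'$ is also nonconstant. It defines a compact Riemann surface $Y$, a function $x$ of degree $d'$ on $Y$, and a surjection of $Y$ onto the nonsingular projective model $\bar V$. Some elementary symmetric function of the values of $x$ on the fibers of $Y\to\bar V$ is nonconstant, and it has at most $d'$ poles. So $d'\geq\irr(V)$.

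If the components of $F'$ are integral over $\C[x]$, then all points of $Y$ lying over $\bar V\setminus\mathrm{(affine\ part)}$ are poles of $x$. So $d'$ is at least the number of places of $V$ at infinity. For $V=\{z_1^d+z_2^d=1\}$ this number is $d$. Thus the bound $\deg V$ in Corollary~\ref{bounds}(a) cannot be lowered either.
\end{example}

\begin{example}\em
The bound $\irr(V)$ is attained in every dimension $m$. Let $V\subset\C^{m+1}$ be a very general hypersurface of degree $d\geq2m+2$. Yang \cite{Ya} proved that $V$, and every variety dominating $V$, has degree of irrationality at least $d-1$. Projection from a point of $V$ shows that $\irr(V)=d-1$. Let $n=m$ and let $F$ be a local biholomorphism into $V$. For every nearby Nash map $F'$ the field $\C(x)(F')$ contains $\C(V)$. Hence $\deg F'\geq d-1$.
\end{example}

\begin{example}\label{sphere}\em
Some assumption on the shape of $K$ is needed in Theorem~\ref{main}. The obstruction is the usual one coming from line bundles (compare \cite{BK}). Let $V=\{z_1^2+z_2^2+z_3^2=1\}$, which is rational. Let $K=V\cap\mathbf R^3$, a polynomially convex subset of $\C^3$, and let $F(x)=x/\sqrt{x_1^2+x_2^2+x_3^2}$.

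The line $\{z_1+iz_2=0,\ z_3=1\}\subset V$ meets the sphere $K$ transversally in one point. So its line bundle is topologically nontrivial on $K$. A rational map $F'$ into $V$ which is holomorphic near $K$ pulls this bundle back to an algebraic line bundle on a Zariski open subset of $\C^3$, and every such bundle is trivial. Hence $F'|_K$ is not homotopic to the inclusion, and $F'$ is not close to $F$. We do not know whether $c(n)$ in Theorem~\ref{runge} can be replaced by an absolute constant.
\end{example}

\begin{example}\em
In \cite[Section 3.2.4]{BS} a transcendental map of two variables into the singular hypersurface
$$z_6^5+z_6z_5+z_5^6+z_1^2+z_2^2+z_3^2+z_4^2=0$$
is approximated on a small bidisc, with output polynomials of degrees up to $5$. The hypersurface is rational, because $z_1^2+z_2^2=(z_1+iz_2)(z_1-iz_2)$. By Corollary~\ref{bounds}(b), that map is a limit of rational solutions on every compact bidisc in its domain. By Corollary~\ref{rate}, applied to the projection along $z_1$, it is also a limit of solutions whose last five components are polynomials and whose first component is a square root of a polynomial.
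\end{example}

\begin{thebibliography}{CHK}
\bibitem[Ar1]{Ar1} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.
\bibitem[Ar2]{Ar2} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.
\bibitem[Ba]{Ba} J. Banecki, \emph{Retract rational varieties are uniformly retract rational}, arXiv:2411.17892.
\bibitem[BP]{BP} M. Bilski, A. Parusi\'nski, \emph{Approximation of holomorphic maps from Runge domains to affine algebraic varieties}, arXiv:1105.2272.
\bibitem[BS]{BS} M. Bilski, P. Scheiblechner, \emph{Effective approximation of the solutions of algebraic equations}, arXiv:1603.07298.
\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem[BK]{BK} J. Bochnak, W. Kucharz, \emph{Rational approximation of holomorphic maps}, arXiv:2012.02562.
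\bibitem[CHK]{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler, B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997), 31--94.
\bibitem[DLS]{DLS} J.-P. Demailly, L. Lempert, B. Shiffman, \emph{Algebraic approximations of holomorphic maps from Stein domains to projective manifolds}, Duke Math. J. 76 (1994), 333--363.
\bibitem[vD]{vD} L. van den Dries, \emph{A specialization theorem for analytic functions on compact sets}, Indag. Math. 44 (1982), 391--396.
\bibitem[Fo]{Fo} O. Forster, \emph{\"Uber die Anzahl der Erzeugenden eines Ideals in einem Noetherschen Ring}, Math. Z. 84 (1964), 80--87.
\bibitem[F1]{F1} F. Forstneri\v{c}, \emph{Holomorphic flexibility properties of complex manifolds}, Amer. J. Math. 128 (2006), 239--270.
\bibitem[F2]{F2} F. Forstneri\v{c}, \emph{Stein Manifolds and Holomorphic Mappings}, 2nd ed., Springer, 2017.
\bibitem[Fr]{Fr} J. Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. 4 (1967), 118--138.
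\bibitem[Gr]{Gr} M. Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989), 851--897.
\bibitem[Ho]{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem[KM]{KM} Y. Kusakabe, T. Miyazaki, \emph{Meromorphic approximation of holomorphic maps into algebraically elliptic projective varieties}, arXiv:2610.32384.
\bibitem[Lem]{Lem} L. Lempert, \emph{Algebraic approximations in analytic geometry}, Invent. Math. 121 (1995), 335--353.
\bibitem[Lev]{Lev} N. Levenberg, \emph{Approximation in $\C^N$}, Surv. Approx. Theory 2 (2006), 92--140.
\bibitem[PS]{PS} C. Peskine, L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. 26 (1974), 271--302.
\bibitem[Pl]{Pl} A. P\l oski, \emph{Note on a theorem of M. Artin}, Bull. Acad. Polon. Sci. 22 (1974), 1107--1109.
\bibitem[Po]{Po} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986), 85--115.
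\bibitem[To]{To} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.
\bibitem[Ya]{Ya} R. Yang, \emph{On irrationality of hypersurfaces in $\mathbf P^{n+1}$}, arXiv:1803.07704.
\end{thebibliography}

\end{document}
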